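\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=28mm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[subsection]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\newtheorem{para}[lem]{}

\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tr}{\triangleright}

\begin{document}
\title{Which affine surfaces have a huge group of automorphisms?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an uncountable algebraically closed field $k$ of characteristic zero, we characterize the normal affine surfaces whose automorphism group is huge in the sense of Blanc and Dubouloz. For every Gizatullin surface $S$, the quotient of $\Aut(S)$ by the subgroup generated by its algebraic subgroups is either trivial or free of rank $|k|$, and a geometric criterion tells which case occurs. For smooth surfaces we list all cases where the quotient is trivial, after replacing $\Aut(S)$ by a canonical subgroup of index at most two.
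\end{abstract}
\maketitle

\section*{Introduction}

The automorphism group of an affine surface $S$ is often infinite-dimensional. One way to measure its size is to compare it with the normal subgroup $\Aut(S)_\alg$ generated by its algebraic subgroups. For the affine plane and for the surfaces $xy=P(z)$, the two groups coincide and are generated by countably many algebraic subgroups \cite{ML,BD1}. Blanc and Dubouloz \cite{BD2} discovered that both properties can fail. They considered, over an uncountable field, the surfaces
\begin{equation}\label{BDeq}
yu=xP(x),\qquad xv=uQ(u),\qquad yv=P(x)Q(u),
\end{equation}
where $P$ and $Q$ each have at least two distinct roots and $P(0)\neq0$. They proved that $\Aut(S)$ is then \emph{huge}: countably many algebraic subgroups never generate $\Aut(S)_\alg$, and $\Aut(S)/\Aut(S)_\alg$ contains a free group of uncountable rank.

Kovalenko found further smooth surfaces with huge groups \cite{Ko2}, and a class of surfaces whose groups are generated by automorphisms of $\A^1$-fibrations \cite{Ko1}. Dubouloz and Lamy \cite{DL} studied the Danilov--Gizatullin surface $V_n$, the complement of an ample section of self-intersection $n$ in a Hirzebruch surface \cite{DG}. They showed that $\Aut(V_n)$ is generated by countably many algebraic subgroups for $n\le4$, whereas for $n\ge5$ its subgroup of generalized tame automorphisms is proper and is not so generated. All these results concern particular families; see the survey \cite{KPZ}. The aim of this article is to settle the question for all normal affine surfaces.

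The essential case is that of \emph{Gizatullin surfaces}. These are the normal affine surfaces which can be completed by a chain of smooth rational curves of type $(0,-1,-a_1,\dots,-a_r)$ with $a_i\ge2$. Such a completion induces an $\A^1$-fibration on $S$. One passes from one fibration to another by elementary changes of completion called \emph{reversions}, and $\Aut(S)$ permutes these. We call a reversion \emph{symmetric} if some automorphism of $S$ carries it to its inverse. We call a fibration \emph{mobile} if the reversions starting from it fall into infinitely many orbits. In characteristic zero, mobility can be read from the degenerate fiber and from the existence of a $\Gm$-action (Lemma~\ref{numerical}). The decisive condition is:
\begin{equation}\tag{$*$}\label{star}
\text{some non-symmetric reversion joins two mobile fibrations of } S.
\end{equation}

\begin{thm}\label{main}
Let $S$ be a Gizatullin surface over an algebraically closed field $k$. If $k$ has positive characteristic, assume that some $a_i$ is at least $3$.
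\begin{enumerate}
\item The group $\Aut(S)/\Aut(S)_\alg$ is free of rank $|k|$ if \eqref{star} holds, and is trivial otherwise.
\item If $k$ is uncountable, then $\Aut(S)_\alg$ is generated by countably many algebraic subgroups if and only if $S$ has no mobile fibration or $S\simeq V_4$.
\end{enumerate}
Moreover, if $k$ is uncountable of characteristic zero, a normal affine surface has a huge automorphism group if and only if it is a Gizatullin surface satisfying \eqref{star}.
\end{thm}

Thus, over such a field, a single automorphism of a Gizatullin surface outside $\Aut(S)_\alg$ forces the group to be huge. For $r=2$ one recovers the theorem of \cite{BD2} over algebraically closed fields, together with a converse (Example~\ref{exBD}).

For smooth surfaces the criterion leads to a short list. Let $\Sigma\subset\mathbb{Q}_{\ge0}\times k^*$ be a finite set. We call the first coordinates of its elements its \emph{slopes}, and always assume that some slope is less than $1$. To an element $(\beta/\alpha,c)$, with $\alpha,\beta$ coprime, we attach the point $y^\alpha/x^\beta=c$ of the toric divisor over $\A^2=\mathrm{Spec}(k[x,y])$ along which $x$ and $y$ vanish to orders $\alpha$ and $\beta$. Take a smooth toric blow-up of $\A^2$ containing these divisors, blow up these points, and remove the strict transforms of all toric divisors lying over the line $x=0$. The result is a smooth Gizatullin surface $S_\Sigma$.

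Let $\Aut^+(S)$ be the group of automorphisms which move a fibration by an even number of reversions. It has index at most $2$, and it equals $\Aut(S)$ unless $(a_1,\dots,a_r)$ is a palindrome with some $a_i\geq 3$.

\begin{thm}\label{smooth}
Let $S$ be a smooth Gizatullin surface over an algebraically closed field $k$ of characteristic zero. Then $\Aut^+(S)/\Aut^+(S)_\alg$ is free of rank $|k|$, unless $S\simeq S_\Sigma$ where
\begin{enumerate}
\item[(a)] all slopes of $\Sigma$ are less than $1$, or
\item[(b)] one element of $\Sigma$ has slope $1$ and all the others have slope $0$, or
\item[(c)] $\Sigma=\{(0,1),(2,1)\}$, that is, $S\simeq V_4$.
\end{enumerate}
In these three cases, $\Aut(S)$ and $\Aut^+(S)$ are generated by their algebraic subgroups.
\end{thm}

Example~\ref{expal} shows that one cannot replace $\Aut^+(S)$ by $\Aut(S)$ here. For the full group in the palindromic case, and for singular surfaces, our answer is the criterion \eqref{star} rather than a list. We do not treat fields which are not algebraically closed.

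We start from the action of $\Aut(S)$ on a tree, which is due to Danilov and Gizatullin \cite{DG} and which we use in the form given in \cite{BD1,BD2}. The freeness of the quotient follows formally from it, and the problem is to find the rank. For this we show that the arrows of the quotient graph are the orbits of a torus on a finite-dimensional variety, and that its vertices are the orbits of a connected solvable group. Cycles can then be detected by counting dimensions.

The variety parametrizes relations between certain functions on $S$, namely the correspondence fibrations of Flenner, Kaliman and Zaidenberg \cite{FKZ}. We also borrow their idea of matching feathers, and the $S_\Sigma$ are their surfaces of $(-1)$-type. The relations have the same shape as the equations which deform a cyclic quotient singularity \cite{St}, although we use no deformation theory.

Section~1 reviews reversions and the associated graphs. Section~2 constructs the variety just mentioned, and Section~3 computes the fundamental groups of the graphs. Section~4 deals with smooth surfaces and with the case where all $a_i$ equal $2$. The last section completes the proofs and gives examples.

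\section{Recollection on standard pairs and graphs of fibrations}

The field $k$ is algebraically closed and, unless stated otherwise, $S$ is a Gizatullin surface. We will use that an irreducible variety is not a union of fewer than $|k|$ proper closed subsets.

\subsection{Standard completions and reversions}

\begin{para}
A \emph{standard completion} of $S$ is a normal rational projective surface $X\supset S$ whose boundary is a chain $B=F\tr C\tr E_1\tr\cdots\tr E_r$ of smooth rational curves. The chain has simple normal crossings, lies in the smooth locus, and has self-intersections $(0,-1,-a_1,\dots,-a_r)$ with $a_i\ge2$. Two completions are identified when the identity of $S$ extends to an isomorphism between them.

The pencil $|F|$ induces an $\A^1$-fibration $S\to\A^1$. A \emph{fibration} of $S$ means one obtained in this way, up to automorphisms of the base. Two distinct standard completions with the same fibration are said to differ by a \emph{fibered modification}. They have the same type.
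\end{para}

\begin{para}\label{reversion}
The \emph{reversion} of $(X,B)$ centered at $p\in F\setminus C$ is defined as follows \cite[\S2.3]{BD1}. Blow up $p$ and contract $F$. This gives a completion $X_0$ with boundary $G_0\tr G_1\tr E_1\tr\cdots\tr E_r$, where $G_0^2=G_1^2=0$. For $i=1,\dots,r$ we construct a completion $X_i$ with boundary
\[
E'_1\tr\cdots\tr E'_i\tr G_i\tr G_{i+1}\tr E_{i+1}\tr\cdots\tr E_r
\quad\text{of type}\quad(-a_1,\dots,-a_i,0,0,-a_{i+1},\dots,-a_r).
\]
To do so, blow up $G_{i-1}\cap G_i$ in $X_{i-1}$, contract $G_i$, and call the exceptional curve $G_i$ again. Perform this operation $a_i$ times. The strict transforms of $G_{i-1}$ and $E_i$ then receive the second names $E_i'$ and $G_{i+1}$. Note that $X_{i-1}\setminus G_i=X_i\setminus G_i$.

Finally, blow up $G_r\cap G_{r+1}$ in $X_r$ and contract $G_{r+1}$. This gives a standard completion of type $(0,-1,-a_r,\dots,-a_1)$. The inverse reversion runs through the same surfaces in the opposite order, with the roles of $E_i$ and $E'_{r+1-i}$ exchanged. A reversion is determined by $X_0$, and every completion with a boundary of this form occurs.
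\end{para}

\begin{para}
If all $a_i$ equal $2$, contracting $C,E_1,\dots,E_r$ gives a completion $(Y,D)$ with $D\simeq\p^1$ and $D^2=r+1$, which we call \emph{minimal}. The standard completions over $(Y,D)$ correspond to the points of $D$, and the reversions between them to ordered pairs of distinct points.
\end{para}

We need the following results of Blanc and Dubouloz; see \cite[Theorem 3.0.2]{BD1} and \cite[Propositions 1.2.3 and 1.4.2]{BD2}.

\begin{prop}\label{BD}
\begin{enumerate}
\item Any two standard completions are joined by a unique reduced sequence of fibered modifications and reversions. Here reduced means that no two fibered modifications are consecutive, that no reversion is followed by its inverse and, if all $a_i$ equal $2$, that no two reversions are consecutive.
\item Every algebraic subgroup of $\Aut(S)$ preserves a fibration, or a pair of mutually inverse reversions, or, if all $a_i$ equal $2$, a minimal completion.
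\end{enumerate}
\end{prop}

\subsection{Graphs of fibrations and algebraic subgroups}

\begin{para}
Let $\cT_S$ be the graph whose vertices are the fibrations and whose arrows are the reversions. An arrow and its inverse form an edge. Put $\cF_S=\cT_S/\Aut(S)$. The arrows of $\cF_S$ which are their own inverses are the classes of symmetric reversions. Deleting them gives a graph $\cF_S^*$.

By Proposition~\ref{BD}, $\cT_S$ is connected, and it is a tree if some $a_i\ge3$. In that case $\Aut^+(S)$ is the subgroup preserving each class of its bipartition, and we put $\cF_S^+=\cT_S/\Aut^+(S)$.

If all $a_i$ equal $2$, then $\cT_S$ contains triangles, so $\Aut^+(S)=\Aut(S)$. We then let $\cT'_S$ be the bipartite graph whose vertices are the fibrations and the minimal completions, and whose edges are the standard completions. It is a tree by Proposition~\ref{BD}, and we put $\cF'_S=\cT'_S/\Aut(S)$.
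\end{para}

\begin{lem}\label{BassSerre}
\begin{enumerate}
\item If $\cF_S^*$ is a tree, then $\Aut(S)=\Aut(S)_\alg$. If moreover $\cF_S$ is finite, countably many algebraic subgroups generate $\Aut(S)$.
\item If some $a_i\ge3$, then $\Aut(S)/\Aut(S)_\alg\simeq\Pi_1(\cF_S^*)$ and $\Aut^+(S)/\Aut^+(S)_\alg\simeq\Pi_1(\cF_S^+)$.
\item If all $a_i$ equal $2$, then $\Aut(S)/\Aut(S)_\alg\simeq\Pi_1(\cF'_S)$. If $\cF_S'$ is a finite tree, countably many algebraic subgroups generate $\Aut(S)$.
\item If countably many algebraic subgroups generate $\Aut(S)_\alg$, then $\cF_S$ is countable in case $(2)$, and $\cF'_S$ is countable in case $(3)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let a group act without inversion on a connected graph. If the quotient is a tree, the group is generated by the stabilizers of the vertices of a lift of it \cite[I.4.1]{Se}. If the graph itself is a tree, the quotient of the group by the subgroup generated by all vertex stabilizers is the fundamental group of the quotient graph \cite[I.5.4]{Se}.

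We apply this to $\cT'_S$ and to the barycentric subdivision of $\cT_S$. In the quotient of the latter, a symmetric arrow becomes a pendant edge. The stabilizer of a fibration is a countable union of algebraic subgroups \cite[\S1.4]{BD2}. The stabilizer of a completion is algebraic, since the boundary supports an ample divisor. Hence so is the stabilizer of a pair of inverse reversions. Conversely, every algebraic subgroup fixes a vertex by Proposition~\ref{BD}. This proves (1)--(3).

For (4), choose a countable subtree containing a fixed vertex of each generating subgroup. The union $K$ of its translates under $\Aut(S)_\alg$ is connected, so it is an invariant subtree. If a fibration lay outside $K$, its stabilizer would fix the first edge towards $K$, hence a standard completion. This is impossible, because this stabilizer contains unipotent groups of arbitrarily large dimension. So $K$ contains all fibrations and is the whole tree.
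\end{proof}

\begin{para}\label{short}
If $r\le1$, then $S$ is the plane or a surface $xy=P(z)$, and all reversions are equivalent under $\Aut(S)$ \cite[\S5]{BD1}. So no fibration is mobile, $\cF_S^*$ is a point, and $\cF_S^+$, when defined, is a segment. The smooth surfaces of this kind are the $S_\Sigma$ with all slopes $0$. The assertions of both theorems on $S$ then follow from Lemma~\ref{BassSerre}. \emph{From now on we assume $r\ge2$.}
\end{para}

\section{Equations attached to a reversion}

\subsection{Frames and their coefficients}

\begin{para}
Fix a reversion, with the notation of \ref{reversion}. For $0\le i\le r+1$, the curve $G_i$ is the polar divisor of a function $z_i\in k[S]$, unique up to affine transformations. It defines a $\p^1$-fibration on $X_{i-1}$ and on $X_i$, whenever these are defined. The function $z_i$ is constant on each of the chains $E_1'\cup\dots\cup E_{i-1}'$ and $E_{i+1}\cup\dots\cup E_r$, and $E_i,E_i'$ are sections of its fibration.

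We normalize these functions by requiring $z_0=0$ on $E_1$, $z_1=0$ on $E_2$, and $z_i=0$ on $E'_{i-1}$ for $i\ge2$. For $i<r$ let $t_i$ be the value of $z_i$ on $E_{i+1}$, so that $t_0=t_1=0$. Put $t_r=t_{r+1}=0$.

Since $G_i\cdot G_{i+1}=1$, the morphism $(z_i,z_{i+1})\colon X_i\to\p^1\times\p^1$ is birational. Since $S$ is affine, every curve meets the boundary. Hence $(z_0,z_1)$ is an isomorphism over $z_0\ne0$, and $k[S][z_0^{-1}]=k[z_0^{\pm1},z_1]$.
\end{para}

\begin{lem}
For $1\le i\le r$ there is a polynomial $P_i\in k[w]$ of degree $a_i$ such that
\begin{equation}\label{rel}
(z_{i-1}-t_{i-1})\,z_{i+1}=P_i(z_i).
\end{equation}
\end{lem}

\begin{proof}
Work on $X_{i-1}\setminus G_i=X_i\setminus G_i$. The first factor vanishes on $E_i$, and its only pole is a simple one along $E'_i$. The second factor vanishes on $E_i'$, and its only pole is a simple one along $E_i$. So the product is regular, hence is a polynomial in $z_i$. Along $G_i\subset X_i$, the functions $z_{i-1},z_i,z_{i+1}$ have orders $-a_i,-1,0$ by construction. This gives the degree.
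\end{proof}

\begin{defn}
A \emph{frame} is a reversion together with a normalized sequence $\phi=(z_0,\dots,z_{r+1})$ for which all $P_i$ are monic. Its \emph{fibration} is the one defined by $z_0$. Let $W_i$ be the affine space of pairs $(P_i,t_i)$, where $P_i$ is monic of degree $a_i$, and $t_i=0$ if $i\in\{1,r\}$. We take $(w^{a_i},0)$ as its origin. The \emph{coefficients} of $\phi$ form a point
\[
b(\phi)=(b_1,\dots,b_r)\in W=W_1\times\dots\times W_r .
\]
The \emph{reverse frame} $\iota\phi=(z_{r+1}-t_{r+1},\dots,z_0-t_0)$ is a frame of the inverse reversion. Its coefficient of index $r+1-i$ is $(P_i(w+t_i),-t_i)$.
\end{defn}

\begin{para}\label{weights}
Define $u_0=(1,0)$, $u_1=(0,1)$ and $u_{i+1}=a_iu_i-u_{i-1}$ in $\mathbb{Z}^2$, and put $d_{ij}=\det(u_i,u_j)$. We have $d_{ii}=0$, $d_{i,i\pm1}=\pm1$ and
\[
d_{i,j+1}-d_{ij}=d_{ij}-d_{i,j-1}+(a_j-2)d_{ij}.
\]
It follows that \emph{$d_{ij}$ is strictly increasing in $j$}. In particular the numbers $d_j=d_{j,r+1}$ satisfy $d_0>d_1>\dots>d_{r+1}=0$. The cone spanned by $u_0$ and $u_{r+1}$ is subdivided into unimodular cones by the $u_i$. Its set of lattice points is
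\[
\sigma=\{(l,n)\in\mathbb{Z}^2\mid n\ge0,\ ld_0+nd_1\ge0\}.
\]
Every $u\in\sigma$ has the form $\alpha u_i+\beta u_{i+1}$ with integers $\alpha,\beta\ge0$, and we put $e_u=z_i^\alpha z_{i+1}^\beta$.

Choose an irrational number $M>1$, and order the monomials $z_0^lz_1^n$ of $k[z_0^{\pm1},z_1]$ by the value of $l+Mn$. This value is positive on $u_0$ and $u_{r+1}$. So only finitely many points of $\sigma$ lie below a given one. By \eqref{rel} and induction, $z_i$ has leading exponent $u_i$ and leading coefficient $1$. Hence $e_u$ has leading exponent $u$ and leading coefficient $1$.
\end{para}

\begin{lem}\label{basis}
The $e_u$, $u\in\sigma$, form a basis of $k[S]$. Two frames of the same type have the same coefficients if and only if they differ by an automorphism of $S$.
\end{lem}

\begin{proof}
For the first assertion, it suffices to show that the leading exponent $(l,n)$ of any nonzero $h\in k[S]$ lies in $\sigma$. Let $N=-\ord_{G_1}h$ be the degree of $h$ in $z_1$, and let $c=\ord_{E_1}h$ be the smallest exponent of $z_0$ in $h$.

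On $X_0$, the divisor $\sum_{i=1}^r d_iE_i$ has intersection $d_1$ with $G_1$, $-d_0$ with $E_1$, and $0$ with the other boundary curves. Its intersection with $\operatorname{div}(h)$ is zero, and the part of $\operatorname{div}(h)$ outside the boundary is effective. Thus $cd_0+Nd_1\ge0$. We also have $n\le N$ and $l+Mn\ge c+MN$. Therefore
\[
ld_0+nd_1\ge cd_0+M(N-n)d_0+nd_1\ge cd_0+Nd_1\ge0 .
\]
It follows that $k[S]$ is the subalgebra of $k(z_0,z_1)$ generated by the $z_i$. By \eqref{rel}, the expressions of the $z_i$ in $z_0,z_1$ depend only on $b(\phi)$. This gives the second assertion.
\end{proof}

\subsection{Action of the triangular group}

Let $T$ be the diagonal torus of $\Aut(\A^2)$. Let $U$ be the group of maps $(x,y)\mapsto(x,y+f(x))$ with $f\in xk[x]$, and put $J=T\ltimes U$.

\begin{lem}\label{Jaction}
For a frame $\phi$ and $g\in J$, there is a unique frame $g\phi$ whose first two functions are $g(z_0,z_1)$. The frames in $J\phi$ are those with the same fibration as $\phi$, and they all have the same surface $X_0\setminus G_0$. The frames in $T\phi$ are those with the same reversion as $\phi$.
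\end{lem}

\begin{proof}
Compose $(z_0,z_1)\colon X_0\setminus G_0\to\A^1\times\p^1$ with $g$, and glue back the fiber at infinity of $\p^1\times\p^1$. This gives a completion of the same type as $X_0$, and a frame $g\phi$.

Conversely, consider two frames with the same fibration. By \cite[Lemma 2.2.3]{BD1}, their surfaces $X_0\setminus G_0$ coincide, and their first two functions differ by a triangular automorphism $g$ of $\A^2$. The normalization forces $g\in J$. The two surfaces $X_0$ coincide exactly when $g$ extends to $\p^1\times\p^1$, that is, when $g\in T$. In that case the other $z_i$ are determined by \eqref{rel}.
\end{proof}

The torus $T$ multiplies $z_i$ by the character $u_i$. So it acts linearly on $W_i$, \emph{with weights which are positive multiples of $u_i$}. The action of $U$ is less explicit, but it is algebraic.

\begin{prop}\label{polynomial}
Let $\phi$ range over the frames of a given type, and let $g=(x,y+f(x))$ range over the elements of $U$ with $\deg f\le N$. Then $b(g\phi)$ is a polynomial function of $b(\phi)$ and $f$.
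\end{prop}

\begin{proof}
Call a scalar depending on $(\phi,f)$ \emph{polynomial} if it is a polynomial function of $(b(\phi),f)$. Call an element of $k[z_0^{\pm1},z_1]$ polynomial if it has bounded support and polynomial coefficients.

By induction, the leading coefficient of $z_{i-1}-t_{i-1}$ with respect to $z_1$ is a power of $z_0$. So Euclidean division in \eqref{rel} shows that all $z_i$, and hence all $e_u$, are polynomial.

We mark the objects attached to $g\phi$ with primes, and choose $M>N$ in \ref{weights}. Then $z_i'$ has leading exponent $u_i$ and leading coefficient $1$. The elements $z_0'$ and $z_1'$ are polynomial. Assuming that $z'_{i-1}$ and $z_i'$ are, we show that $t'_{i-1}$, $P_i'$ and $z'_{i+1}$ are.

By Lemma~\ref{basis} we can write $z'_{i+1}=\sum y_ue_u$, where $u$ runs over the finitely many points of $\sigma$ which are at most $u_{i+1}$, and $y_{u_{i+1}}=1$. With $P'_i=w^{a_i}+\sum_{j<a_i}c_jw^j$, relation \eqref{rel} reads
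\[
(z_i')^{a_i}=\sum_u y_u\,z'_{i-1}e_u-t'_{i-1}\sum_u y_ue_u-\sum_{j<a_i}c_j(z'_i)^j .
\]
Attach to the unknowns $y_u$, $t'_{i-1}$ and $c_j$ the exponents $u_{i-1}+u$, $u_{i+1}$ and $ju_i$ respectively. These exponents are pairwise distinct. Indeed, the form $\det(\cdot,u_{r+1})$ is at least $d_{i-1}$ on those of the first kind. It is smaller on the others, because $d_{i+1}<d_{i-1}$ and $(a_i-1)d_i=d_{i-1}+d_{i+1}-d_i<d_{i-1}$.

Now compare the coefficients at the exponent attached to an unknown. This unknown appears with coefficient $\pm1$. All other terms involve only polynomial quantities and unknowns attached to larger exponents. By descending induction, all unknowns are polynomial.
\end{proof}

\begin{para}\label{moduli}
Let $W^\vee$ be the analogue of $W$ for the reversed type. We identify it with $W$ if the type is a palindrome, and keep it disjoint from $W$ otherwise. Let $\cM\subset W\cup W^\vee$ be the set of coefficients of all frames. By Lemma~\ref{basis}, it is the set of frames modulo $\Aut(S)$. By Proposition~\ref{polynomial}, the actions of $J$ and $\iota$ extend to algebraic actions on the closure $\overline\cM$.

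Let $\lambda_i\colon\Gm\to T$ be the cocharacter $\det(u_i,\cdot)$. Under conjugation by $T$, the subgroup $U_j=\{(x,y+cx^j)\}$ has weight $u_1-ju_0$, on which $\lambda_1$ takes the value $j$. All $\lambda_1$-weights on $W$ are nonnegative. By homogeneity, $U_j$ therefore acts trivially as soon as $j$ exceeds these weights, and likewise on $W^\vee$. So $J$ acts through a connected solvable algebraic group, which we also denote by $J$.

Fix a point of $\cM$, and let $O$ be its orbit under the group generated by $J$ and $\iota J\iota$. It is an increasing union of irreducible constructible sets, whose closures stabilize. Being homogeneous, $O$ is thus a smooth irreducible locally closed subvariety. Since $\cT_S$ is connected, $\cM=O\cup\iota O$.

By Lemma~\ref{Jaction}, \emph{the vertices of $\cF_S$ are the $J$-orbits in $\cM$ and its arrows are the $T$-orbits; the arrow $Tb$ goes from $Jb$ to $J\iota b$.} It is symmetric exactly when $\iota b\in Tb$. The graph $\cF_S^+$ has the same description, with $\cM$ replaced by the disjoint union of $O$ and $\iota O$.
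\end{para}

\section{Cycles in the graphs of fibrations}

\subsection{Mobile, rigid and special points}

We call $b\in\cM$ mobile or symmetric if the corresponding fibration or reversion is so. We call $b$ and its fibration \emph{rigid} if $Jb=Tb$. We call $b$ \emph{special} if at most one component $b_i$ is nonzero. The $u_i$ are pairwise non-proportional, so $\dim Tb=2$ whenever $b$ is not special.

\begin{lem}\label{triangular}
Let $b\in\cM$ satisfy $b_l=0$ for all $l<i$. Then $(gb)_l=b_l$ for all $l\le i$ and all $g\in U$.
\end{lem}

\begin{proof}
By \ref{weights}, the weights of $\lambda_i$ on $W_l$ have the sign of $l-i$, and its weight $d_{i1}-jd_{i0}$ on $U_j$ is positive. As $\rho\to0$, the point $\lambda_i(\rho)b$ tends to $(0,\dots,b_i,\dots,0)\in\overline\cM$, and $\lambda_i(\rho)g\lambda_i(\rho)^{-1}$ tends to $1$. So $\lambda_i(\rho)gb$ has the same limit as $\lambda_i(\rho)b$, which is the assertion.
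\end{proof}

\begin{lem}\label{valence}
A $J$-orbit $Jb$ contains at most one special $T$-orbit. Exactly one of the following holds:
\begin{enumerate}
\item $b$ is rigid, which happens if and only if $U$ fixes $b$;
\item $Jb$ consists of two $T$-orbits, one of which is special;
\item $b$ is mobile, $\dim Jb\ge3$, and $Jb$ consists of $|k|$ orbits of $T$.
\end{enumerate}
In particular, the mobile points form open subsets of $O$ and of $\iota O$.
\end{lem}

\begin{proof}
By Lemma~\ref{triangular}, a special point is the only special point of its $U$-orbit. This gives the first assertion. If $\dim Jb\ge3$, we are in case (3). Otherwise a non-special $T$-orbit is dense in $Jb$, so there is at most one. Finally, if $Ub\subset Tb$, then each coordinate of $gb$ is a polynomial in $g\in U$ which vanishes everywhere or nowhere. It is therefore constant.
\end{proof}

Since $O$ is irreducible, some reversion joins two mobile fibrations if and only if both $O$ and $\iota O$ contain mobile points.

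\begin{lem}\label{special}
Suppose that $b$ is special and that neither $b$ nor $\iota b$ is rigid. Then both $O$ and $\iota O$ contain mobile points.
\end{lem}

\begin{proof}
As $b$ is not rigid, it has exactly one nonzero component $b_i$. The set $Z=\iota U\iota b$ is irreducible of positive dimension. By Lemma~\ref{triangular} applied to $\iota b$, its points have the same components of index $\ge i$ as $b$. So the points of $Z\setminus\{b\}$ are not special.

Suppose that none of them is mobile. Then $Jb'\subset\overline{Tb'}$ for all $b'\in Z\setminus\{b\}$, so the components of index $>i$ vanish on $Jb'$. By continuity they vanish on $Jb$. Lemma~\ref{triangular} then shows that $U$ fixes $b$, a contradiction. So $Z$ contains a mobile point. The same argument applies to $\iota b$.
\end{proof}

\subsection{Fundamental groups}

The assertions on $\cF_S^+$ below apply when this graph is defined.

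\begin{prop}\label{tree}
Suppose that no reversion joins two mobile fibrations. Then $\cF_S^*$ and $\cF_S^+$ are trees, and $S$ has a rigid fibration. If no fibration is mobile, then $\cF_S$ is finite.
\end{prop}

\begin{proof}
By Lemmas~\ref{valence} and \ref{special}, a non-mobile vertex either has valence one, or has valence two and is adjacent to a vertex of valence one. So it lies on no cycle. Every edge has a non-mobile end, hence there is no cycle, and there is a vertex of valence one. If all vertices are non-mobile, this description shows that the connected graph $\cF_S$ has at most four vertices, each of valence at most two.
\end{proof}

\begin{prop}\label{cycles}
Suppose that some reversion joins two mobile fibrations. Then $\Pi_1(\cF_S^+)$ has rank $|k|$. If the symmetric points are not dense in $O$, then \eqref{star} holds and $\Pi_1(\cF_S^*)$ has rank $|k|$.
\end{prop}

\begin{proof}
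We treat $\cF_S^*$. The proof for $\cF_S^+$ is the same, except that there are no symmetric arrows to avoid. The symmetric points form a constructible set, so a general point of $O$ gives a reversion as in \eqref{star}.

The rank is at most $|k|$. Suppose that it is smaller. Then deleting a set $\mathcal{E}$ of fewer than $|k|$ arrows from $\cF_S^*$ leaves a tree.

Let $\delta=\dim O\ge3$ and fix $n>\delta+2$. Let $Z_n$ be the set of sequences $(b^0,\dots,b^n)$ with $b^0\in O$ and $b^l\in J\iota b^{l-1}$ for $l\geq 1$. Such a sequence defines a path with arrows $Tb^0,\dots,Tb^n$. The set $Z_n$ is an image of $O\times J^n$, so it is irreducible and constructible. The projection to $b^l$ maps it onto $\iota^lO$. The general fibers of $Z_l\to Z_{l-1}$ have dimension at least $3$. Hence $\dim Z_n\ge\delta+3n$, and the backtracking condition $b^l\in T\iota b^{l-1}$ defines a subset which is not dense. So $Z_n$ contains a dense locally closed subset $Z$ whose points define paths in $\cF_S^*$ without backtracking.

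The conditions $b^l\in\overline{Tb}$, for $Tb\in\mathcal{E}$ and $0\le l\le n$, define fewer than $|k|$ proper closed subsets of $Z$. Choose $\gamma\in Z$ outside them. The fiber through $\gamma$ of the projection to $(b^0,b^n)$ has an irreducible component $\Phi\ni\gamma$ of dimension at least $3n-\delta>2(n+1)$. So we can choose $\gamma'\in\Phi$ outside these closed subsets and outside the closure of $T^{n+1}\gamma$. Then $\gamma$ and $\gamma'$ define distinct paths without backtracking in a tree, and they have the same endpoints. This is absurd.
\end{proof}

\begin{prop}\label{symmetric}
Suppose that some reversion joins two mobile fibrations, and that the symmetric points are dense in $O$. Then $\Pi_1(\cF_S^*)$ has rank $|k|$ if \eqref{star} holds, and $\cF_S^*$ is a tree otherwise.
\end{prop}

\begin{proof}
Here $O=\iota O$ and the type is a palindrome. Put $h=(r+1)/2$, and let $\Omega\subset O$ be the open set of points with $b_l\ne0$ for some $l<h$. It is $J$-stable by Lemma~\ref{triangular}. It is not empty, since otherwise all points of $O=\iota O$ would be special.

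a) \emph{A point of $O$ is symmetric if and only if it lies in both or in neither of $\Omega$ and $\iota\Omega$.} The condition is clearly necessary.

To prove that it is sufficient, note that the linear map $u_l\mapsto u_{r+1-l}$ is a reflection. So the vectors $u_l+u_{r+1-l}$ are nonzero multiples of $u_0+u_{r+1}$. Let $\lambda$ be the cocharacter $\det(u_0+u_{r+1},\cdot)$. By \ref{weights}, its value on $u_l$ has the sign of $l-h$.

Call \emph{left coordinates} the coordinates of the $W_l$ with $l<h$. If a left coordinate $\xi$ has weight $nu_l$, then $\xi\circ\iota$ has weight $nu_{r+1-l}$. So an equality $\iota b=\tau b$ with $\tau\in T$ gives
\[
\xi(b)=\xi(\iota\tau b)=\tau^{\,n(u_l+u_{r+1-l})}\,\xi(b).
\]
If $b\in\Omega$, this confines $\tau$ to finitely many cosets of $\lambda(\Gm)$. One of these cosets, say $\tau_0\lambda(\Gm)$, occurs for a dense set of points $b$. Hence the closure in $O\times\p^1$ of
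\[
\{(b,\rho)\in O\times\Gm\mid \iota b=\tau_0\lambda(\rho)b\}
\]
maps onto $O$. On this closure, each left coordinate satisfies an equation $\xi(b)=c\rho^{e}\xi(\iota b)$ with $c\neq 0$ and $e>0$. Thus $\rho=0$ implies $b\notin\Omega$, and $\rho=\infty$ implies $b\notin\iota\Omega$. So every point of $\Omega\cap\iota\Omega$ is symmetric. If $h$ is an integer, we also have $(\iota b)_h=(\tau_0b)_h$ on all of $O$. So the points outside $\Omega\cup\iota\Omega$ are symmetric too.

b) \emph{$\Omega$ is a single $J$-orbit.} Let $b\in\Omega\cap\iota\Omega$. By a), the general point of $Jb$ is symmetric. So the closure of $Jb$ in $O$ is stable under $J$ and $\iota$, and therefore equals $O$. Thus $J$ has an open orbit $\Omega_0\subset\Omega$, which contains $\Omega\cap\iota\Omega$.

An orbit of a connected solvable group is affine \cite{Ro}, so $O\setminus\Omega_0$ has pure codimension one. Suppose that one of its irreducible components $\Delta$ meets $\Omega$. Then $\Delta$ is disjoint from $\iota\Omega$, so it is also a component of $O\setminus\iota\Omega$. It is then stable under both connected groups $J$ and $\iota J\iota$, contrary to the definition of $O$. Hence $\Omega=\Omega_0$.

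c) By a) and b), every edge of $\cF_S^*$ joins the mobile vertex $\Omega$ to a different vertex $v$. The symmetric arrows starting from $v$ are special, so there is at most one. Therefore \eqref{star} holds if and only if some vertex $v\ne\Omega$ is mobile. In that case $|k|$ edges join $v$ to $\Omega$, and the rank is $|k|$.

Suppose that no vertex $v\neq\Omega$ is mobile, and that two edges join some $v$ to $\Omega$. By Lemma~\ref{valence}, one of them is given by a special point $b\in v$. This point is not rigid, and $\Omega=J\iota b$. Let $b_i$ be its nonzero component. By Lemma~\ref{triangular}, the components of index $<r+1-i$ vanish on $\Omega$, hence on $O$. Applying $\iota$, we see that the components of index $>i$ vanish on $O$. By Lemma~\ref{triangular} again, $U$ fixes $b$, a contradiction. So $\cF_S^*$ is a tree.
\end{proof}

The three propositions together give the following.

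\begin{cor}\label{dichotomy}
The group $\Pi_1(\cF_S^*)$ is free of rank $|k|$ if \eqref{star} holds, and is trivial otherwise.
\end{cor}

\section{Smooth surfaces and surfaces of type $(0,-1,-2,\dots,-2)$}

In this section $k$ has characteristic zero.

\subsection{The degenerate fiber}

Fix a frame with coefficients $b$, and put $\omega=dz_0\wedge dz_1/z_0$. For a divisorial valuation $D$ with $\ord_Dz_0>0$, let
\[
s(D)=\frac{1+\ord_D\omega}{\ord_Dz_0}.
\]
Let $m\ge0$ be the least integer such that $m+1\ge s(A)$ for all components $A$ of $\{z_0=0\}\subset S$.

\begin{lem}\label{numerical}
The fibration is rigid if $m=0$, and mobile if $m\ge2$. If $m=1$, it is not rigid, and the following are equivalent: it is not mobile; $Jb$ contains a special point; a nontrivial $\Gm$-action on $S$ preserves the fibration.
\end{lem}

\begin{proof}
Let $\partial=\partial/\partial z_1$. The element $(x,y+f(x))\in U$ fixes $b$ if and only if $\exp(f(z_0)\partial)$ preserves $k[S]$, that is, if and only if $f(z_0)\partial$ does. The contraction of $\omega$ with this vector field is $-f(z_0)dz_0/z_0$. So the field has order $(\ord_0f-s(A))\ord_Az_0$ along $A$. As $S$ is normal, the stabilizer of $b$ in $U$ is given by $f\in x^{m+1}k[x]$. In particular, $b$ is rigid exactly when $m=0$.

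It follows that $\dim Jb=2+m-h$, where $h$ is the dimension of a maximal torus of the stabilizer of $b$ in $J$. This torus is conjugate into $T$. So $h\ge1$ if and only if $Jb$ contains a special point. Also, $h=2$ forces $0\in Jb$, and then $m=0$. It remains to compare with $\Gm$-actions. The stabilizer in $T$ of a special point acts on $S$ and preserves the fibration. Conversely, a nontrivial $\Gm$-action preserving the fibration gives a subgroup of the stabilizer of $b$ with infinite image in $T$, so $h\geq1$.
\end{proof}

\begin{para}\label{monomial}
Suppose that $S$ is smooth. The components of the fiber $\{z_0=0\}\subset X_0$ other than the $E_l$ are called \emph{feathers}. They are exactly the curves outside the boundary which miss $G_0\cup G_1$. Each of them meets the boundary, and the fiber is a tree. So the feathers are pairwise disjoint, and each is attached to a single $E_l$, at a point which is not a node of the boundary. The feathers of the reverse frame lie on $X_r$ and are attached to the $E_l'$.

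We will use the following standard fact. Let $(x,y)$ be local coordinates at a smooth point $o$, and perform a sequence of blow-ups over $o$. In the dual graph of the total transform of $\{xy=0\}$, the path joining the two axes is created by blowing up nodes. Its components $D$ are thus monomial valuations. Their \emph{vectors} $(\ord_Dx,\ord_Dy)$ run from $(1,0)$ to $(0,1)$, and two consecutive vectors have determinant $1$.
\end{para}

\subsection{The surfaces $S_\Sigma$}

\begin{para}
Let $S$ be smooth. We call a frame \emph{toric} if the strict transform $L\subset X_0$ of the line $\{z_1=0\}\subset\p^1\times\p^1$ meets $E_r$. Then $E_1,\dots,E_r,L$ is the path of \ref{monomial}, and $X_0$ dominates the corresponding toric blow-up of $\p^1\times\p^1$. The exceptional curves of this morphism are the feathers. Being disjoint, they are $(-1)$-curves, and their images define a set $\Sigma$ with $S=S_\Sigma$.

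The conditions $a_l\ge2$ for $l\ge2$ say that the toric blow-up is the smallest smooth one containing the divisors given by the slopes. The condition $a_1\ge2$ then says that some slope is less than $1$. In particular $E_r$ has vector $(1,n)$, where $n$ is the largest slope rounded up.

Conversely, every $\Sigma$ with a nonzero slope defines a toric frame in this way. The surface $S_\Sigma$ is affine, because its boundary is connected, supports a divisor of positive self-intersection and meets every curve.
\end{para}

\begin{lem}\label{toric}
Let $S$ be smooth.
\begin{enumerate}
\item If $\ord_{E_r}z_0=1$ for a frame $\phi$, then $g\phi$ is toric for some $g\in U$.
\item The reverse of a toric frame is toric. Its slopes are the numbers $n-s$, where $s$ runs over the slopes of $\Sigma$, counted with multiplicity.
\item The fibration of a toric frame is non-mobile if and only if either all slopes are less than $1$, or one element has slope $1$ and all the others have a common slope less than $1$.
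\end{enumerate}
\end{lem}

\begin{proof}
(1) A formal curve transversal to $E_r$ at a general point has an equation $z_1=\hat f(z_0)$, where $\hat f$ is a power series without constant term. For a long enough truncation $f$ of $\hat f$, the curve $z_1=f(z_0)$ meets $E_r$.

(2) The curve $L$ meets the boundary only at one point of $E_r$ and one point of $G_0=E_1'$, and neither is a node. So it is untouched by the maps $X_{l-1}\dashrightarrow X_l$. On $X_l$, the connected chain $E_{l+1},\dots,E_r,L,E_1',\dots,E'_{l-1}$ lies in the fiber $\{z_l=0\}$. For $l=r$, the curve $L$ is the component of this fiber which meets $G_{r+1}=E_r$. Since it also meets $E_1'$, the reverse frame is toric.

A fiber of $z_l$ over a point of $k^*$ contains no boundary curve, so each of its components meets one of the sections $E_l$, $E_l'$. If it is reducible, it thus consists of one feather attached to $E_l$ and one feather of the reverse frame attached to $E_l'$. All such feathers occur in this way. So $E_l$ and $E_l'$ carry the same number of feathers; this is the matching principle of \cite{FKZ}.

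Hence $E_l$ and $E'_l$ have the same self-intersection in the two toric surfaces, and their vectors satisfy the same linear recurrence. Comparing initial values at $l=r$, we find that $E_l'$ has vector $(\alpha,n\alpha-\beta)$ if $E_l$ has vector $(\alpha,\beta)$.

(3) A feather $A$ attached to a curve with vector $(\alpha,\beta)$ has $s(A)=(\beta+1)/\alpha$. So $m$ is the largest slope rounded down. By Lemma~\ref{numerical} we may assume $m=1$.

For any frame, $P_l(z_l)$ vanishes at each point of $E_l$ which lies on a feather or on $E_{l+1}$. Indeed, $z_{l-1}-t_{l-1}$ vanishes along these curves and $z_{l+1}$ has no pole along them. Suppose that the fibration has a frame with $b_l=0$ for all $l\neq i$. Then for $l\ne i$, the curve $E_l$ carries no feather if $l<r$, and at most one if $l=r$. Some slope is less than $1$, and it must be that of $E_i$. Since $m=1$, there is exactly one further element. It lies on $E_r$ and has slope $1$.

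Conversely, suppose that $(1,c)\in\Sigma$ and that all other elements have the same slope $s<1$. Replace $z_1$ by $z_1-cz_0$. Then all blown-up points of the toric surface are fixed by the one-dimensional subtorus which acts trivially on the divisor of slope $s$. So the fibration is not mobile.
\end{proof}

\subsection{Smooth surfaces with a rigid fibration}

\begin{prop}\label{rigid}
Let $S$ be smooth, and let $\phi$ be a frame whose fibration is rigid. Then $\ord_{E_1'}z_{r+1}=1$. Consequently $S$ has a toric frame.
\end{prop}

\begin{proof}
Put $x_l=z_l-t_l$, $\alpha_l=\ord_{E_l}z_0$, $\alpha'_l=\ord_{E_l'}z_{r+1}$ and $s_l=s(E_l)$. Call an index $i$ a \emph{cut} if $i\in\{1,r\}$ or $t_i\ne0$.

a) Let $i<r$ be a cut. Consider the birational morphism $\psi=(x_{i-1},x_i)\colon X_{i-1}\to\p^1\times\p^1$ and the point $o=(0,0)$. The strict transform of $\{x_{i-1}=0\}$ is $E_i$, and $\psi$ contracts $E_{i+1},\dots,E_r$ to $o$. Since $i$ is a cut, $x_i$ does not vanish on $E_1',\dots,E'_{i-1}$. So the other curves in $\psi^{-1}(o)$ are feathers attached to the $E_l$ with $l>i$. Conversely, these feathers miss $G_{i-1}\cup G_i$, so they are contracted to $o$.

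On $X_0$, the divisors of $z_0$ and $\omega$ are supported on the boundary and the feathers. Near $o$, they are therefore multiples of $\{x_{i-1}=0\}$. So a monomial valuation $D$ at $o$, with vector $(\mu,\nu)$ and $\mu>0$, satisfies
\begin{equation}\label{transfer}
\ord_Dz_0=\mu\alpha_i,\qquad s(D)=s_i+\frac{\nu}{\mu\alpha_i}.
\end{equation}

b) Let $L$ be the strict transform of $\{x_i=0\}$. It is not a boundary curve, and it meets $G_{i-1}=E_i'$. For some $j>i$, the path from $E_i$ to $L$ is either
\[
E_i,\dots,E_j,L\qquad\text{or}\qquad E_i,\dots,E_j,A,L,
\]
where $A$ is a feather. The connected curve $L$, respectively $A\cup L$, meets the boundary only at one point of $E_j$ and one point of $E_i'$, and neither is a node. So it is untouched by $X_{i-1}\dashrightarrow X_j$, and it misses $G_j$. Hence $z_j$ is constant on it, and equals its value $0$ on $E_i'$. If $j<r$, it meets the section $E_j$ away from $E_{j+1}$, so $t_j\ne0$. In any case $j$ is a cut.

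We can thus apply a) to the reverse frame and to $(z_{j+1},z_j)\colon X_j\to\p^1\times\p^1$. The strict transform of $\{z_j=0\}$ is the component of this fiber which meets $G_{j+1}=E_j$. So the corresponding path is
\[
E_j',\dots,E_i',L,\qquad\text{respectively}\qquad E'_j,\dots,E_i',L,A .
\]

c) We claim that if $s_i\ge1-1/\alpha_i$, then $s_j\ge1-1/\alpha_j$ and $\alpha_i'=\alpha_j'$.

In the first case of b), $E_j$ and $E_i'$ are next to last in their paths, so their vectors have first entry $1$. Then \eqref{transfer} gives $\alpha_j=\alpha_i$, $s_j\ge s_i$ and $\alpha'_i=\alpha'_j$.

In the second case, $A$ has a vector $(1,\nu)$ and $E_j$ has a vector $(\mu,\mu\nu-1)$. Since the fibration is rigid, Lemma~\ref{numerical} and \eqref{transfer} give
\[
1\ge s(A)=s_i+\nu/\alpha_i\ge1+(\nu-1)/\alpha_i .
\]
So $\nu=1$, $s(A)=1$ and $s_j=s(A)-1/(\mu\alpha_i)=1-1/\alpha_j$. In the fiber $\{x_i=0\}$, the curve $L$ has multiplicity one and meets only $A$, since any other component meeting it would be a complete curve in $S$. Hence $L^2=-\nu=-1$. On the other hand, $L$ is a feather of the reverse frame attached to $E_i'$, and $\ord_Lz_{r+1}=\alpha'_j$ by \eqref{transfer}. Intersecting the fiber $\{z_{r+1}=0\}$ with $L$ gives $\alpha_i'=\alpha'_j$. This proves the claim.

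We have $s_1=0$ and $\alpha_1=1$. Passing from cut to cut, we obtain $\alpha'_1=\alpha'_r=1$. The last assertion follows from Lemma~\ref{toric}(1), applied to $\iota\phi$.
\end{proof}

\begin{lem}\label{dense}
Suppose that $O$ contains the coefficients of a toric frame with all slopes at most $1$. Then the coefficients of the toric frames with the same slopes are dense in $O$.
\end{lem}

\begin{proof}
Let $Z\subset O$ be this set of coefficients. It is $T$-stable. Here $n=1$, so the curve $z_1+f(z_0)=0$ meets $E_r$ at the point $z_1/z_0=-f'(0)$, provided that no feather is attached there. The vectors of the $E_l$ are unchanged when $z_1$ is replaced by $z_1+f(z_0)$. So a general $U$-translate of a point of $Z$ lies in $Z$, and the closure of $Z$ is $J$-stable. By Lemma~\ref{toric}(2), the same holds for $\iota Z$. So the closure of $Z$ in $O$ is stable under $J$ and $\iota J\iota$, and equals $O$.
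\end{proof}

\begin{prop}\label{list}
A smooth Gizatullin surface has no reversion joining two mobile fibrations if and only if it is as in \textup{(a)} or \textup{(b)} of Theorem~\ref{smooth}.
\end{prop}

\begin{proof}
Suppose that there is no such reversion. By Propositions~\ref{tree} and \ref{rigid}, the surface has a toric frame. After reversing it if necessary, its fibration is not mobile. By Lemma~\ref{toric}(3), either we are in case (a), or one slope is $1$ and the others equal some $s<1$. If $s=0$, we are in case (b). If $s>0$, the slopes $0$ and $1-s$ of the reverse frame put us in case (a).

Conversely, in cases (a) and (b), the non-mobile points are dense in $O$ by Lemmas~\ref{toric}(3) and \ref{dense}. Since mobility is an open condition, $O$ has no mobile point.
\end{proof}

\subsection{Surfaces with all $a_i$ equal to $2$}

The threshold between $V_4$ and $V_5$ in the next statement is the one found in \cite{DL}. The proof also recovers the theorem of \cite{DG} that $V_n$ depends only on $n$. We no longer assume that $S$ is smooth.

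\begin{prop}\label{DG}
If all $a_i$ equal $2$, then one of the following holds:
\begin{enumerate}
\item $S$ has no mobile fibration;
\item $S\simeq V_4$, condition \eqref{star} fails, and $\cF'_S$ is finite;
\item $S\simeq V_n$ with $n\ge5$, and two vertices of $\cF'_S$ are joined by $|k|$ edges.
\end{enumerate}
Moreover, $V_n\simeq S_\Sigma$ with $\Sigma=\{(0,1),(n-2,1)\}$ for all $n\ge3$.
\end{prop}

\begin{proof}
Let $(Y,D)$ be a minimal completion, and put $n=D^2=r+1\ge3$. The divisor $D$ is ample, and $h^0(Y,D)=n+2$ because $H^1(Y,\mathcal{O}_Y)=0$. By the classification of polarized varieties of $\Delta$-genus zero \cite[\S5]{Fu}, there are three possibilities. Either $D$ is a conic in $\p^2$, or it is a hyperplane section of the cone over a rational normal curve, or it is a section of a Hirzebruch surface.

These cases are distinguished by the singularities and the Picard group of $S$. In the first two, $S$ determines $(Y,D)$ up to isomorphism, and $\Aut(Y,D)$ is $2$-transitive on $D$. So all reversions are equivalent, and (1) holds.

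In the third case, $Y$ is the projectivization of a nonsplit extension $0\to\mathcal{O}\to\mathcal{V}\to\mathcal{O}(n)\to0$ on $D\simeq\p^1$. Its class is a linear form $\xi$ on $H^0(\mathcal{O}(n-2))$, defined up to a scalar, and every nonzero $\xi$ occurs. Let $\ell_p$ be a linear form vanishing at $p\in D$. In characteristic zero, giving $\xi$ up to a scalar amounts to giving the divisor $\Xi$ of the binary form $p\mapsto\xi(\ell_p^{n-2})$. So these pairs $(Y,D)$ are classified by the effective divisors $\Xi$ of degree $n-2$ on $\p^1$, modulo $\Aut(\p^1)$. The image of $\Aut(Y,D)$ in $\Aut(D)$ is the stabilizer of $\Xi$.

The fibration attached to $p$ is given by the pencil of sections of $\mathcal{O}_Y(D)$ whose restriction to $D$ is proportional to $\ell_p^n$. Let $\Phi$ be the fiber of the ruling through $p$. Since $\ell_p^{n-1}$ lifts to $H^0(\mathcal{V}(-1))$, some member of the pencil contains $\Phi$. It contains $2\Phi$ if and only if $\ell_p^{n-2}$ lifts to $H^0(\mathcal{V}(-2))$, that is, if and only if $p\in\Xi$.

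If $p\notin\Xi$, this member is $\Phi+R$, where $R$ is a section having contact $n-1$ with $D$ at $p$. The standard completion is obtained by blowing up $n$ times along $D$ at $p$, with successive exceptional curves $E_r,\dots,E_1,C$. So $E_r$ has multiplicity one in the degenerate fiber. The two feathers $\Phi$ and $R$ are attached to $E_r$ and $E_1$. By Lemma~\ref{toric}(1), the fibration comes from a toric frame with slopes $0$ and $r-1=n-2$. Using $T$, we can take $\Sigma=\{(0,1),(n-2,1)\}$. Thus every $\Xi$ gives the same surface $V_n$, and all fibrations with $p\notin\Xi$ are equivalent.

If $n=3$, there are finitely many classes of triples $(\Xi,p,p')$, so (1) holds.

If $n=4$, there are finitely many classes of pairs $(\Xi,p)$, so $\cF'_S$ is finite. There are also finitely many classes of triples with $p\in\Xi$. So the fibrations with a non-reduced fiber are not mobile. If $p,p'\notin\Xi$, some automorphism of $\p^1$ preserves $\Xi$ and exchanges $p$ and $p'$, so the reversion is symmetric. This gives (2).

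If $n\ge5$, take $\Xi$ reduced. Its stabilizer is finite, so the points $p\notin\Xi$ give $|k|$ edges of $\cF_S'$ with the same two ends. This gives (3).
\end{proof}

\section{Automorphism groups}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
By \ref{short} we may assume $r\ge2$. Suppose first that some $a_i\ge3$. Then (1) follows from Lemma~\ref{BassSerre}(2) and Corollary~\ref{dichotomy}. If no fibration is mobile, countably many algebraic subgroups generate $\Aut(S)$, by Proposition~\ref{tree} and Lemma~\ref{BassSerre}(1). Otherwise $\cF_S$ has $|k|$ arrows, and Lemma~\ref{BassSerre}(4) gives the rest of (2).

Suppose now that all $a_i$ equal $2$, and consider the three cases of Proposition~\ref{DG}. In the first, we use Proposition~\ref{tree} and Lemma~\ref{BassSerre}(1) as before. In the second, $\Aut(S)=\Aut(S)_\alg$ by Corollary~\ref{dichotomy} and Lemma~\ref{BassSerre}(1). By Lemma~\ref{BassSerre}(3), the finite graph $\cF_S'$ is then a tree, and countably many algebraic subgroups generate $\Aut(S)$. In the third case, the quotient is free of rank $|k|$ by Lemma~\ref{BassSerre}(3). Condition \eqref{star} holds, since otherwise the quotient would be trivial, and Lemma~\ref{BassSerre}(4) gives (2).

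It remains to consider a normal affine surface $S$ in characteristic zero which is not Gizatullin. All its nontrivial $\mathbb{G}_a$-actions, if any, have the same invariants \cite{Gi,Du}. The neutral component $\Aut^\circ(S)$ is then a countable increasing union of algebraic subgroups, by \cite{KPZ,PZ}; see also \cite[Theorems 1.2 and 1.3]{Pe}. It has countable index in the ind-group $\Aut(S)$ \cite{FK}. So $\Aut(S)/\Aut(S)_\alg$ is countable, and $\Aut(S)$ is not huge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{smooth}]
Again we may assume $r\ge2$. If some $a_i\ge3$, combine Proposition~\ref{list} with Propositions~\ref{tree} and \ref{cycles} and with Lemma~\ref{BassSerre}(2).

If all $a_i$ equal $2$, then $\Aut^+(S)=\Aut(S)$, and we use Theorem~\ref{main}. In the first case of Proposition~\ref{DG}, the quotient is trivial and $S$ is as in (a) or (b) by Proposition~\ref{list}. The second case is (c). In the third, \eqref{star} holds, so the quotient has rank $|k|$ and $S$ is not in the list.
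\end{proof}

\begin{cor}
Let $k$ be uncountable of characteristic zero, and let $S$ be a smooth Gizatullin surface. Countably many algebraic subgroups generate $\Aut(S)_\alg$ if and only if $S$ is isomorphic to $V_3$, to $V_4$, or to a surface $S_\Sigma$ of one of the following kinds:
\begin{enumerate}
\item all slopes lie in the open interval $(0,1)$;
\item one element has slope $0$ and the others, if any, have a common slope in $[0,1)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{main}(2), we have to find the surfaces without mobile fibration. They are among those of Proposition~\ref{list}, and the case $r\le1$ is covered by (2). For $r\geq 2$, Lemma~\ref{dense} shows that the condition is that both the toric frame and its reverse have non-mobile fibrations. Lemma~\ref{toric} then gives the list.
\end{proof}

\subsection{Examples}

\begin{example}\label{exBD}
Let $r=2$. Then $S$ is given by equations \eqref{BDeq} with $P,Q$ monic \cite[\S2]{BD2}. It has the frame $(y,x,u,v)$, for which $P_1=wP$ and $P_2=wQ$. The element of $U$ given by $f$ translates the coordinate $z_2$ of $E_2$ by $f'(0)P(0)$. So it fixes $P$ and replaces $Q(w)$ by $Q(w-f'(0)P(0))$; compare \cite[Proposition 2.2.2]{BD2}.

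Hence the fibration is mobile if and only if $P(0)\ne0$ and $Q$ has at least two distinct roots. In that case, only finitely many translates of $Q$ give a symmetric reversion. Therefore $\Aut(S)/\Aut(S)_\alg$ is free of rank $|k|$ if $P$ and $Q$ each have at least two distinct roots and $(P(0),Q(0))\neq(0,0)$. In all other cases it is trivial.
\end{example}

In the last two examples, $k$ has characteristic zero.

\begin{example}
Let $r\ge3$, and let $(a_1,\dots,a_r)$ be any sequence of integers $\geq2$ which is not a palindrome. Let $\Sigma$ have $a_1-1$ elements of slope $0$, $a_l-2$ elements of slope $l-1$ for $1<l<r$, and $a_r-1$ elements of slope $r-1$. The corresponding toric frame has the given type. By Lemma~\ref{toric}, both ends of its reversion are mobile. So \eqref{star} holds for $S_\Sigma$, whatever the positions of the points.
\end{example}

\begin{example}\label{expal}
Let $\Sigma$ consist of three elements, of slopes $0$, $1/2$ and $1$. Then $(a_1,a_2,a_3)=(3,2,3)$, and the toric frames with these slopes have relations
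\[
z_0z_2=z_1^2(z_1-c_1),\qquad z_1z_3=z_2(z_2-c_2),\qquad z_2z_4=z_3^2(z_3-c_3)
\]
with $c_1,c_2,c_3\in k^*$. Both ends are mobile, so $\Aut^+(S)/\Aut^+(S)_\alg$ is free of rank $|k|$.

The involution $\iota$ exchanges $c_1$ and $c_3$. Since $u_1+u_3=2u_2$, some element of $T$ does the same. So these frames are symmetric. By Lemma~\ref{dense} their coefficients are dense in $O$, which thus has dimension $3$. The only mobile vertex is then the open orbit $\Omega$ from the proof of Proposition~\ref{symmetric}. Hence \eqref{star} fails, and $\Aut(S)=\Aut(S)_\alg$.
\end{example}

\end{document}
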